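\documentclass[11pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator*{\argmin}{argmin}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of the $L^1$-contraction principle]{A short proof of the $L^1$-contraction principle in optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacobs, Kim and Tong showed that a step of the JKO scheme, with a twisted transport cost and a convex, spatially inhomogeneous energy, is a contraction in $L^1$. We give a short proof of their theorem in its full generality. Two transport plans with ordered sources can exchange mass so that the target of the smaller plan falls below the original target of the larger one. The exchange comes from a monotone iteration. It preserves the total transport cost and does not raise the total energy, and the contraction follows. No dual problem is introduced and the energy is not regularized.
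\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A density $\rho$ that obeys Darcy's law in a bounded smooth domain $\Omega\subset\RR^d$, with a pressure $p$ derived from a convex energy $E$, solves
\begin{equation*}
\rho_t-\nabla\cdot(\rho\nabla p)=0,\qquad p\in\partial E(\rho).
\leqno (P)
\end{equation*}
The energies of interest here may depend on position in an irregular way:
\begin{equation}\label{eq:energy}
E(\rho)=\int_\Omega s(\rho(x),x)\,dx.
\end{equation}

\medskip

The JKO scheme \cite{jko,otto} discretizes $(P)$ in time by a sequence of minimization problems. Given a cost $c$, let
\begin{equation}\label{eq:cost}
C(\mu,\nu):=\inf_{\gamma\in\Pi(\mu,\nu)}\int_{\Omega\times\Omega}c(x,y)\,d\gamma(x,y).
\end{equation}
Here $\Pi(\mu,\nu)$ consists of the \emph{plans} from $\mu$ to $\nu$, that is, the nonnegative Borel measures on $\Omega\times\Omega$ whose first and second marginals are $\mu$ and $\nu$. If the masses differ, there is no plan and $C(\mu,\nu)=+\infty$. One step of the scheme replaces a density $\bar\rho$ by the solution of the \emph{primal problem}
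\begin{equation}\label{eq:primal}
\argmin_{\rho}J(\rho,\bar\rho),\qquad J(\rho,\bar\rho):=E(\rho)+C(\rho,\bar\rho).
\end{equation}
For $(P)$ with time step $\tau$, one takes $c(x,y)=\frac1{2\tau}|x-y|^2$.

\medskip

Jacobs, Kim and Tong \cite{JKT} proved that this step is an $L^1$-contraction, and used this fact to get compactness for the scheme. Their proof first solves a dual problem for the pressure and links it to \eqref{eq:primal} through the first variation of the $c$-transform. It then compares two optimal maps on the set where one pressure exceeds the other. This settles the case of strictly convex $s$, and the general case follows by regularizing $s$ and passing to the limit. Earlier, Alexander, Kim and Yao \cite[Theorem 5.1]{AKY} had shown that the step preserves order for the quadratic cost and porous medium energies with drift.

More recently, L\'eger and Sylvestre \cite{LS} found a second proof, which covers continuous costs as well as entropic and unbalanced transport. They prove that a convex functional on a Banach lattice is submodular exactly when its conjugate has an exchange property, called substitutability. Through the dual formulation of optimal transport, they deduce that $C$ is substitutable. This gives order preservation, and a lemma of Crandall and Tartar \cite{CT} turns order preservation into contraction.

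\medskip

In this paper we show that the exchange can be written down directly, so that neither duality theory is needed. Take plans $\gamma_i\in\Pi(\mu_i,\nu_i)$ with $\mu_0\le\mu_1$. Sending mass backward along $\gamma_0$ and then forward along $\gamma_1$ defines a monotone operator $K$. Iterating from $a=0$ produces a solution of
\[
a=(\nu_0+Ka-\nu_1)_+ ,
\]
and $a$ tells us which piece of $\gamma_0$ to trade for a piece of $\gamma_1$. The trade leaves $\gamma_0+\gamma_1$ unchanged, so the cost plays no part in it.

This construction, Lemma \ref{lem:exchange}, is the contribution of the paper. The route from an exchange inequality to comparison and then to contraction is that of \cite{LS}, and primal competitors built from the two optimal transports go back to \cite{AKY}. The lemma also has classical relatives. It is an analogue for measures of the Mendelsohn--Dulmage theorem on combining two matchings \cite{MD}, its proof resembles the fixed point proof of the Cantor--Bernstein theorem (see \cite{tarski}), and the recursion is of the kind found in the filling scheme \cite{rost} and the divisible sandpile \cite{LP}. No result from these works is used below.

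\subsection{Assumptions and main results}
\label{sec:results}

Our hypotheses are those of the contraction theorem in \cite{JKT}. For the energy density $s:\RR\times\Omega\to\RR\cup\{+\infty\}$ they read as follows.
\begin{enumerate}[label=(s\arabic*)]
\item\label{s1} Each function $s(\cdot,x)$ is convex, proper and lower semi-continuous.
\item\label{s2} The function $s$ is bounded below, $s(0,x)=0$, $s(z,x)=+\infty$ for $z<0$, and $\inf_{x\in\Omega}s(z,x)/z\to+\infty$ as $z\to+\infty$.
\end{enumerate}
It is implicit in \eqref{eq:energy} that $s(\rho(\cdot),\cdot)$ is measurable whenever $\rho$ is. For the cost $c:\RR^d\times\RR^d\to[0,\infty)$ we assume the following.
\begin{enumerate}[label=(c\arabic*)]
\item\label{c1} $c$ is symmetric and vanishes on the diagonal.
\item\label{c2} $c$ is continuously differentiable.
\item\label{c3} $c$ is twisted: $\nabla_xc(x,\cdot)$ is one-to-one for each $x\in\RR^d$.
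\end{enumerate}
Set
\[
X:=\{\rho\in L^1(\Omega):E(\rho)<\infty\}.
\]
By \ref{s2}, the elements of $X$ are nonnegative. For every $\bar\rho\in X$, the problem \eqref{eq:primal} has exactly one solution in $X$ (Proposition \ref{prop:wellposed}).

\begin{theorem}[$L^1$-contraction, Theorem \ref{thm:contraction}]
\label{thm:contraction_intro}
Assume \ref{s1}--\ref{s2} and \ref{c1}--\ref{c3}. For $i=0,1$, let $\rho_i\in X$ and $\rho_i^*=\argmin_{\rho\in X}J(\rho,\rho_i)$. Then
\[
\norm{(\rho_1^*-\rho_0^*)_+}_{L^1(\Omega)}\le\norm{(\rho_1-\rho_0)_+}_{L^1(\Omega)}.
\]
\end{theorem}

\begin{remark}
This is the main theorem of \cite{JKT} (Theorems 1.3 and 4.4 in the arXiv version). There the masses of the $\rho_i$ are required to be positive and below a saturation level determined by $s$. We do not need this restriction. The results of \cite{JKT} on the pressure and on the continuum limit are not treated here.
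\end{remark}

In \cite{JKT} the next statement is a corollary of the contraction. We prove it first.

\begin{theorem}[Comparison of densities, Theorem \ref{thm:comparison}]
\label{thm:comparison_intro}
In the setting of Theorem \ref{thm:contraction_intro}, if $\rho_0\le\rho_1$ a.e., then $\rho_0^*\le\rho_1^*$ a.e.
\end{theorem}

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation and states the one classical theorem on optimal transport that we use. Section \ref{sec:primal} contains the routine proof that $\rho_i^*$ is well defined. The exchange lemma and both theorems are proved in Section \ref{sec:contraction}.

\section{Preliminary Results}
\label{sec:prelim}

We identify a nonnegative function in $L^1(\Omega)$ with the measure it defines, and we work with Borel representatives. Relations between densities hold almost everywhere, and $0/0:=0$. Since $c$ is symmetric, so is $C$, and we let all plans start from the given density.

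\begin{theorem}[{\cite[Theorems 4.1 and 10.28]{villani}}]
\label{thm:ot}
Let $\mu,\nu\in L^1(\Omega)$ be nonnegative with equal mass. Under \ref{c2}, the infimum in \eqref{eq:cost} is attained. If \ref{c3} also holds, every plan attaining it is concentrated on the graph $\{(x,T(x)):x\in\Omega\}$ of a measurable map $T$.
\end{theorem}

To match the setting of \cite{villani}, regard $\mu$ and $\nu$ as measures on a large closed ball. There $c$-convex functions are Lipschitz, and hence differentiable $\mu$-a.e. The graph property serves only to prove uniqueness in Proposition \ref{prop:wellposed}.

It is convenient to minimize over the density and the plan together.

\begin{definition}
Let $\mu\in X$. A pair $(\nu,\gamma)$ is \emph{admissible for $\mu$} if $\nu\in X$ and $\gamma\in\Pi(\mu,\nu)$. It is \emph{optimal for $\mu$} if, among admissible pairs, it minimizes
\[
F(\nu,\gamma):=E(\nu)+\int_{\Omega\times\Omega}c\,d\gamma .
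\]
\end{definition}

Since $J(\nu,\mu)=\inf_{\gamma\in\Pi(\mu,\nu)}F(\nu,\gamma)$, an admissible pair is optimal exactly when $\nu$ minimizes $J(\cdot,\mu)$ over $X$ and $\gamma$ attains $C(\mu,\nu)$. By Theorem \ref{thm:ot}, every minimizer $\nu$ belongs to an optimal pair.

\section{Well-posedness of the Primal Problem}
\label{sec:primal}

From now on \ref{s1}--\ref{s2} and \ref{c1}--\ref{c3} are in force.

\begin{prop}\label{prop:wellposed}
For each $\mu\in X$, the functional $J(\cdot,\mu)$ has a unique minimizer $\mu^*\in X$. It has the same mass as $\mu$.
\end{prop}

\begin{proof}
The functional $F$ is bounded below, and $J(\mu,\mu)=E(\mu)<\infty$. Let $(\nu_n,\gamma_n)$ be a minimizing sequence of admissible pairs. Then $E(\nu_n)$ is bounded, so the $\nu_n$ are uniformly integrable by \ref{s2}. By the Dunford--Pettis theorem, along a subsequence $\nu_n\rightharpoonup\nu$ weakly in $L^1(\Omega)$. We may also assume that $\gamma_n\rightharpoonup\gamma$ weak-$*$ as measures on the compact set $\overline\Omega\times\overline\Omega$. The marginals of $\gamma$ are $\mu$ and $\nu$, so $\gamma\in\Pi(\mu,\nu)$, and $\int c\,d\gamma_n\to\int c\,d\gamma$. The energy $E$ is convex, and it is lower semi-continuous on $L^1(\Omega)$ by Fatou's lemma, so it is weakly lower semi-continuous. Thus $(\nu,\gamma)$ is optimal, and $\nu$ has the mass of $\mu$.

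If $(\nu',\gamma')$ is another optimal pair, then by convexity the average of the two pairs is optimal. By Theorem \ref{thm:ot}, $\frac12(\gamma+\gamma')$ is concentrated on the graph of a map $T$. Hence so are $\gamma$ and $\gamma'$. Both have first marginal $\mu$, which gives $\nu=T_\#\mu=\nu'$.
\end{proof}

\section{The Exchange Lemma and $L^1$-contraction}
\label{sec:contraction}

The key lemma concerns arbitrary plans. It involves neither the cost nor the energy.

\begin{lemma}\label{lem:exchange}
For $i=0,1$, let $\mu_i,\nu_i\in L^1(\Omega)$ be nonnegative and let $\gamma_i\in\Pi(\mu_i,\nu_i)$. If $\mu_0\le\mu_1$, there are densities $\tilde\nu_i\in L^1(\Omega)$ and plans $\tilde\gamma_i\in\Pi(\mu_i,\tilde\nu_i)$ such that
\begin{equation}\label{eq:exchange}
\tilde\gamma_0+\tilde\gamma_1=\gamma_0+\gamma_1
\qquad\text{and}\qquad
\min(\nu_0,\nu_1)\le\tilde\nu_0\le\nu_1 .
\end{equation}
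\end{lemma}

\begin{proof}
Let $a$ be a density with $0\le a\le\nu_0$. The measure
\[
\alpha:=\frac{a(y)}{\nu_0(y)}\,\gamma_0\le\gamma_0
\]
has second marginal $a$. Its first marginal $b$ satisfies $b\le\mu_0\le\mu_1$. Therefore
\[
\beta:=\frac{b(x)}{\mu_1(x)}\,\gamma_1\le\gamma_1
\]
also has first marginal $b$. Call its second marginal $Ka$, so that $0\le Ka\le\nu_1$. Each of the steps $a\mapsto\alpha\mapsto b\mapsto\beta\mapsto Ka$ preserves order and total mass, and hence $K$ does too.

Define
\[
a_0:=0,\qquad a_{n+1}:=(\nu_0+Ka_n-\nu_1)_+ .
\]
Because $Ka_n\le\nu_1$, the iterates stay between $0$ and $\nu_0$. Because $a_1\ge a_0$ and $K$ preserves order, they increase to a limit $a\le\nu_0$. Moreover $\norm{Ka-Ka_n}_{L^1}=\norm{a-a_n}_{L^1}\to0$, so
\begin{equation}\label{eq:fixed}
a=(\nu_0+Ka-\nu_1)_+ .
\end{equation}

With the measures $\alpha$ and $\beta$ that correspond to this $a$, set
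\[
\tilde\gamma_0:=\gamma_0-\alpha+\beta,\qquad\tilde\gamma_1:=\gamma_1-\beta+\alpha .
\]
These measures are nonnegative and their sum is $\gamma_0+\gamma_1$. Their first marginals are $\mu_0$ and $\mu_1$, since $\alpha$ and $\beta$ share the first marginal $b$. Their second marginals are $\tilde\nu_0=\nu_0-a+Ka$ and $\tilde\nu_1=\nu_1-Ka+a$. By \eqref{eq:fixed},
\[
\tilde\nu_0=\min(\nu_0+Ka,\,\nu_1),
\]
which lies between $\min(\nu_0,\nu_1)$ and $\nu_1$.
\end{proof}

Applied to optimal plans, the lemma gives the comparison principle.

\begin{theorem}\label{thm:comparison}
If $\mu_0,\mu_1\in X$ and $\mu_0\le\mu_1$, then $\mu_0^*\le\mu_1^*$.
\end{theorem}

\begin{proof}
Let $(\nu_i,\gamma_i)$ be optimal for $\mu_i$, so that $\nu_i=\mu_i^*$, and take $(\tilde\nu_i,\tilde\gamma_i)$ from Lemma \ref{lem:exchange}. By \eqref{eq:exchange}, $\tilde\nu_0+\tilde\nu_1=\nu_0+\nu_1$, and $\tilde\nu_0(x)$ lies between $\nu_0(x)$ and $\nu_1(x)$. So for a.e.\ $x$ there is $t\in[0,1]$ with
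\[
\tilde\nu_0(x)=(1-t)\nu_0(x)+t\nu_1(x),\qquad
\tilde\nu_1(x)=t\nu_0(x)+(1-t)\nu_1(x).
\]
The convexity of $s(\cdot,x)$ now gives $E(\tilde\nu_0)+E(\tilde\nu_1)\le E(\nu_0)+E(\nu_1)$, and in particular $\tilde\nu_i\in X$. Since $\tilde\gamma_0+\tilde\gamma_1=\gamma_0+\gamma_1$, it follows that
\[
F(\tilde\nu_0,\tilde\gamma_0)+F(\tilde\nu_1,\tilde\gamma_1)\le F(\nu_0,\gamma_0)+F(\nu_1,\gamma_1).
\]
Each pair $(\tilde\nu_i,\tilde\gamma_i)$ is admissible for $\mu_i$, so both must be optimal. By uniqueness, $\mu_0^*=\tilde\nu_0\le\nu_1=\mu_1^*$.
\end{proof}

The contraction follows from conservation of mass, by the argument of Crandall and Tartar \cite{CT}.

\begin{theorem}\label{thm:contraction}
For all $\rho_0,\rho_1\in X$,
\[
\norm{(\rho_1^*-\rho_0^*)_+}_{L^1(\Omega)}\le\norm{(\rho_1-\rho_0)_+}_{L^1(\Omega)}.
\]
\end{theorem}

\begin{proof}
Let $\mu:=\min(\rho_0,\rho_1)$. At each point $s(\mu(x),x)$ equals one of the two integrable functions $s(\rho_i(x),x)$, so $\mu\in X$. Theorem \ref{thm:comparison} gives $\mu^*\le\rho_0^*$ and $\mu^*\le\rho_1^*$. Hence
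\[
\int_\Omega(\rho_1^*-\rho_0^*)_+\,dx
\le\int_\Omega(\rho_1^*-\mu^*)\,dx
=\int_\Omega(\rho_1-\mu)\,dx
=\int_\Omega(\rho_1-\rho_0)_+\,dx.\qedhere
\]
\end{proof}

\begin{remark}
The twist condition entered only through uniqueness. Without \ref{c3} minimizers still exist, and the proof of Theorem \ref{thm:comparison} shows that $\tilde\nu_0\le\nu_1$ and $\tilde\nu_1\ge\nu_0$ are minimizers for $\mu_0$ and $\mu_1$ respectively. Given any minimizer $\rho_1^*$ for $\rho_1$, we can therefore choose a minimizer $\mu^*\le\rho_1^*$ for $\mu=\min(\rho_0,\rho_1)$, and then a minimizer $\rho_0^*\ge\mu^*$ for $\rho_0$. The last display holds for this choice. For comparison principles between sets of minimizers, see \cite{LS}.
\end{remark}

\end{document}
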